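\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}[1]{\medskip\noindent{\sc proof#1:} }

\begin{document}

\title[Multiplicity and stability of waves in Theta neurons]
{Multiplicity and stability of periodic travelling waves in the Theta model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider periodic travelling waves in a continuum of synaptically coupled Theta neurons. Katriel proved that strongly coupled excitable neurons carry at least two waves with one spike per period. He left open their exact number, their stability, and the existence of waves with more spikes. We prove that, for every kernel and sufficiently strong coupling, there are exactly two one-spike waves, and that the slow one is unstable. For kernels peaked at the origin we construct waves with bursts of $m$ spikes for every $m\geq2$. For oscillatory neurons we give conditions for uniqueness and show that it can fail. We also prove a principle of linearized stability for the full spiking dynamics. It implies, against expectation, that for exponential and Gaussian kernels and excitatory coupling every one-spike wave is unstable, the fast one included. For even kernels on a ring it yields an explicit condition which, outside a borderline case, decides the stability of the fast wave at strong coupling.
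\end{abstract}

\maketitle

\section{introduction}

This paper concerns the number and the stability of periodic waves in a line or a ring of Theta neurons \cite{erm,ek}. The neuron at $x$ has a phase $\theta(x,t)$ and a synaptic output $s(x,t)$, and it fires when $\theta$ crosses an odd multiple of $\pi$. On the ring the equations are
\begin{equation}\label{de}
\theta_t=1-\cos\theta+(1+\cos\theta)(\beta+gK*s),\qquad
(K*s)(x,t)=\int_0^{2\pi}K(x-x')s(x',t)\,dx',
\end{equation}
\begin{equation}\label{syn}
s_t=-s\ \text{ between spikes},\qquad s\mapsto qs+a\ \text{ at a spike}.
\end{equation}
The neurons are excitable if $\beta<0$ and oscillatory if $\beta>0$, and $g$ is the coupling strength. The synaptic equation of \cite{kat}, with saturation parameter $c\geq0$, amounts to (\ref{syn}) with $q=e^{-c/2}$ and $a=q/2$. We allow any $0<q\leq1$ and $a>0$. The kernel $K$ is always $2\pi$-periodic, with
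$$0<\underline K=\operatorname{ess\,inf}K\leq\overline K=\operatorname{ess\,sup}K<\infty,$$
and we write $\|K\|=\int_0^{2\pi}K$.

A {\bf rotating wave} with velocity $\omega$ and winding number $m$ is a solution
$$\theta=\phi(x+\omega t),\quad s=r(x+\omega t),\qquad
\phi(z+2\pi)=\phi(z)+2\pi m,\quad r(z+2\pi)=r(z).$$
Each neuron then fires $m$ times in the period $T=2\pi/\omega$. We count waves up to translation, and call those with $m=1$ {\it one-spike waves}. Periodic travelling waves $\theta=\phi(kx+\omega t)$ on a line with coupling kernel $J$ are the rotating waves for
$$K(z)=J_k(z)=\frac1k\sum_{l\in\Integer}J\Big(\frac{z-2\pi l}{k}\Big).$$

Osan, Rubin and Ermentrout \cite{ore} proved the existence of a fast and a slow non-periodic wave on the line, and Rubin \cite{rubin} derived a nonlocal eigenvalue problem for the stability of such waves. Periodic waves were treated by Katriel \cite{kat0,kat}. His main result is that a one-spike wave exists for every $g$ if $\beta>0$ and for every $g>0$ if $\beta=0$, while for $\beta<0$ there are none below a critical coupling and at least two above it. He conjectured that there are exactly two for large $g$, asked whether the wave is unique when $\beta\geq0$, and left the case $m>1$ open. He also conjectured that, for natural kernels, the fast wave is stable and the slow one unstable.

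The related work that we know of concerns other models. Multiple-spike waves and linear stability have been studied for leaky integrate-and-fire networks \cite{adw,bres,ocre}. Splay states of finite all-to-all networks are analysed in \cite{dktg}, and periodic states of heterogeneous Theta networks are computed in \cite{lo}. To our knowledge Katriel's questions have remained open.

Our first theorem proves the multiplicity conjecture and answers the uniqueness question.

\begin{theorem}\label{count}
(I) In the excitable case $\beta<0$ there are exactly two one-spike waves for all sufficiently large $g$. The velocity of the slow one satisfies $g\omega\to|\beta|/(a\overline K)$ as $g\to\infty$.

\noindent (II) In the case $\beta\geq0$:

\noindent (i) The one-spike wave is unique for all sufficiently large $g$. It is unique for all $g\leq0$ if $\beta>0$, and for all $g$ if $\beta\geq4$.

\noindent (ii) There is a smooth kernel such that, for every sufficiently small $\beta\geq0$, at least three one-spike waves exist for an interval of values $g>0$.
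\end{theorem}

On the line, a one-spike wave of wave-number $mk$ can be regarded as a wave of wave-number $k$ with $m$ equally spaced spikes. The real problem for $m>1$ is therefore to find waves with unequally spaced spikes. We say that $K$ is {\it peaked} if it is continuous, $K(x)<K(0)$ for $0<|x|\leq\pi$, and
\begin{equation}\label{peak}
K(0)-K(x)=\alpha|x|^p+o(|x|^p)\quad(x\to0)\qquad\text{for some }\alpha>0,\ p\geq1.
\end{equation}

\begin{theorem}\label{burst}
Let $\beta<0$ and $m\geq2$, and let $K$ be peaked. For all sufficiently large $g$ there is a rotating wave with winding number $m$ whose $m$ firing points lie in an arc of length $O(g^{-2/(p+2)})$. Its velocity satisfies $g\omega\to|\beta|/(maK(0))$.
\end{theorem}

To discuss stability we consider measurable, locally bounded states with $\theta(x+2\pi)=\theta(x)+2\pi$ and $s(x+2\pi)=s(x)$. Since $s$ has moving jumps, we use the distance
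$$\sup_x|\theta-\tilde\theta|+\|s-\tilde s\|_{L^1(0,2\pi)}.$$
A wave is {\bf exponentially stable} if there are $C,\gamma>0$ such that every solution starting at a sufficiently small distance $\epsilon$ from it stays within $C\epsilon e^{-\gamma t}$ of a translate of the wave, the shift being at most $C\epsilon$. It is {\bf unstable} if some solutions starting arbitrarily close to it reach a fixed positive distance from all its translates.

\begin{theorem}\label{stab}
(I) If $\beta<0$ and $g$ is sufficiently large, the slow one-spike wave is unstable.

\noindent (II) Let $K$ be even, nonincreasing on $(0,\pi)$, and not a.e.\ constant. Then every one-spike wave with $g>0$ is unstable, whatever the values of $\beta$ and $\omega$.

\noindent (III) Let $K$ be even, and set
$$\Delta(K)=\inf_{n\geq1}\int_0^{2\pi}K(x)\cos x\,(\cos nx-1)\,dx.$$
For sufficiently large $g$, the fast one-spike wave (the only one if $\beta\geq0$) is exponentially stable if $\Delta(K)>0$, and unstable if $\Delta(K)<0$.
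\end{theorem}

Thus the conjectured stability of the fast wave fails when the coupling decreases with distance around the ring, as it does for the example $K=2+\cos x$ of \cite{kat}. Stable fast waves do exist, since $\Delta(2-\cos x)=\pi/2$. On the line we obtain the following.

\begin{theorem}\label{line}
Assume $J>0$ and $J,J'\in L^1(\Real)$, and fix any wave-number $k>0$.

\noindent (I) For sufficiently large $g$ there are exactly two one-spike periodic travelling waves if $\beta<0$, and exactly one if $\beta\geq0$.

\noindent (II) Let $J(x)=e^{-|x|}$ or $J(x)=e^{-x^2}$. Then every one-spike wave with $g>0$ is unstable, already under perturbations of its own spatial period. If $\beta<0$, the bursting waves of theorem \ref{burst} exist for each $m\geq2$ and sufficiently large $g$.
\end{theorem}

Several ingredients come from earlier work. The link between the Theta model and Hill's equation is due to Ermentrout and Kopell \cite{ek}. Perturbation of firing times is the usual approach to linear stability in spiking networks \cite{adw,bres}, and the condition $A<B$ of section \ref{reduction} is a counterpart of the locking theorem of \cite{ghc}. Theorem \ref{stab}(II) accords with the desynchronizing effect of excitation on weakly coupled neurons of this type \cite{erm}. The condition $\Delta(K)>0$ is the one that governs twisted states of repulsively coupled Kuramoto oscillators \cite{ghm,wsg}, although here it arises at strong coupling.

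Theorems \ref{count} and \ref{burst} are proved in sections \ref{mult} and \ref{winding}. In section \ref{reduction} we reduce nonlinear stability to the location of the zeros of one analytic function. Theorems \ref{stab} and \ref{line} are proved in sections \ref{fastslow} and \ref{online}.

\section{preliminaries}

\begin{lemma}\label{hill}
Let $Q$ be continuous, and let a solution of $\theta'=1-\cos\theta+(1+\cos\theta)Q(t)$ fire at time $t_0$. Its next spike occurs at $t_1$ if and only if the lowest Dirichlet eigenvalue of $-d^2/dt^2-Q$ on $(t_0,t_1)$ is zero.
\end{lemma}

\pf{} The voltage $\tan(\theta/2)$ solves the Riccati equation $v'=v^2+Q$. It therefore equals $-y'/y$, where $y''+Qy=0$, $y(t_0)=0$, $y'(t_0)=1$, and the spikes are the zeros of $y$. A Dirichlet eigenfunction has no interior zero exactly when it belongs to the lowest eigenvalue. \qed

\medskip
If a neuron fires at times $t_n$, $n\in\Integer$, and its output is bounded, then (\ref{syn}) gives
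\begin{equation}\label{train}
s(t)=a\sum_{j\geq0}q^je^{t_{n-j}-t},\qquad t_n\leq t<t_{n+1}.
\end{equation}
A one-spike wave has $\omega>0$ \cite{kat}. Normalizing it by $\phi(0)=\pi$, we get
$$r=r_\omega(z)=be^{-z/\omega}\quad(0\leq z<2\pi),\qquad b=\frac{a}{1-qe^{-T}}.$$
The function $R_\omega=K*r_\omega$ is positive and Lipschitz. By lemma \ref{hill}, a one-spike wave of velocity $\omega$ exists if and only if $g=G(\omega)$, where
\begin{equation}\label{ray}
G(\omega)=\min_{0\neq y\in H^1_0(0,2\pi)}\frac{\omega^2\int y'^2-\beta\int y^2}{\int R_\omega y^2},
\end{equation}
and it is then unique. Note that $G$ has the sign of $\omega^2-4\beta$. We take from \cite[section 5]{kat} the following limits: $G\to+\infty$ as $\omega\to\infty$, and as $\omega\to0$, $G$ tends to $+\infty$, $0$ or $-\infty$ according as $\beta<0$, $\beta=0$ or $\beta>0$.

The eigenvalue in (\ref{ray}) is simple, so $G$ is smooth. Let $y$ be a positive minimizer and put $R^\sharp=\omega\,\partial_\omega R_\omega$. Differentiating (\ref{ray}), we obtain
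\begin{equation}\label{der}
\omega G'\int R_\omega y^2=2\omega^2\int y'^2-G\int R^\sharp y^2
=2\beta\int y^2+G\int(2R_\omega-R^\sharp)y^2.
\end{equation}
Since $\omega\,\partial_\omega r_\omega=\big(\frac z\omega+\frac{qT}{e^T-q}\big)r_\omega$, we have
\begin{equation}\label{sharp}
\omega b\underline K\int_0^Tte^{-t}dt\leq R^\sharp\leq\frac{T}{1-e^{-T}}R_\omega.
\end{equation}

\section{Rotating waves on a ring: exact multiplicity}\label{mult}

\begin{lemma}\label{slope}
(i) $G'(\omega)>0$ if $G(\omega)\leq0$, if $\beta\geq0$ and $\omega\geq4$, or if $\omega$ is sufficiently large.

\noindent (ii) If $\beta<0$, then $\omega G(\omega)\to|\beta|/(a\overline K)$ as $\omega\to0$, and $G'(\omega)<0$ for small $\omega$.
\end{lemma}

\pf{} (i) The case $G\leq0$ follows from the first equality in (\ref{der}). If $\omega\geq4$, then $T\leq\pi/2$ and $T/(1-e^{-T})<2$, so the second equality settles the case $\beta\geq0$, $G>0$. For large $\omega$ we have $R^\sharp\leq\frac32R_\omega$, and $G\int R_\omega y^2\geq(\omega^2/4-\beta)\int y^2$. Hence (\ref{der}) is positive for any fixed $\beta$.

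(ii) As $\omega\to0$ we have $b\to a$. The function
$$\frac{R_\omega(z)}\omega=b\int_0^TK(z-\omega t)e^{-t}dt$$
is at most $b\overline K$, and it tends to $aK$ in $L^1$. The first fact gives $\omega G\geq|\beta|/(b\overline K)$. The second gives $\limsup\omega G\leq|\beta|\int\psi^2/(a\int K\psi^2)$ for each fixed nonzero $\psi\in H_0^1$. Since $H^1_0$ is dense in $L^2$, the limit follows.

For the minimizer we deduce
$$\omega^2\int y'^2=\int(\beta+GR_\omega)y^2\leq(\beta+\omega Gb\overline K)\int y^2=o(1)\int y^2.$$
On the other hand $GR^\sharp\geq|\beta|\underline K/\overline K-o(1)$ by (\ref{sharp}). The first equality in (\ref{der}) now gives $G'<0$. \qed

\pf{ of theorem \ref{count}} If $\beta<0$, then $G$ is strictly monotone near $0$ and near $\infty$, tends to $+\infty$ at both ends, and is bounded in between. It therefore takes each large value exactly twice, which with lemma \ref{slope}(ii) proves (I). If $\beta\geq0$, then $G$ is bounded above near $0$, so it takes each large value once. It is strictly increasing on $(0,2\sqrt\beta\,]$, which is the set where $G\leq0$, and on $[4,\infty)$. This proves (II)(i).

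For (II)(ii), first let $\beta=0$ and let $K$ be a unit point mass at $-\epsilon$. In the variable $t=z/\omega$, with $\sigma=\epsilon/\omega$, formula (\ref{ray}) becomes
$$\frac1{G(\omega)}=b\max_{y\in H_0^1(0,T)}
\frac{\int_0^{T-\sigma}e^{-t-\sigma}y^2dt+\int_{T-\sigma}^Te^{T-t-\sigma}y^2dt}{\int_0^Ty'^2dt}.$$
Take $\omega=\epsilon$, so that $\sigma=1$. We use $y^2\leq t\int_0^{T-1}y'^2$ in the first integral and $y^2\leq(T-t)\int_{T-1}^Ty'^2$ in the second. Since $\int_0^\infty te^{-t-1}dt=\int_0^1(1-t)e^{-t}dt=1/e$, we get $1/G(\epsilon)\leq b/e<a/2$ for small $\epsilon$.

Next, $y=1-e^{-t}$ satisfies $\int_0^\infty e^{-t}y^2=\frac23\int_0^\infty y'^2$. Cutting this function off slowly, we find $\omega_1$, independent of $\epsilon$, with $1/G(\omega_1)\geq\frac35ae^{-\epsilon/\omega_1}$. For small $\epsilon$ we thus have
\begin{equation}\label{nonmon}
\epsilon<\omega_1,\qquad G(\epsilon)>G(\omega_1)>0.
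\end{equation}
Replacing the point mass by a narrow periodized Gaussian changes $R_\epsilon$ and $R_{\omega_1}$ arbitrarily little in $L^1$. Since $\sup y^2\leq2\pi\int y'^2$ in (\ref{ray}), the inequalities (\ref{nonmon}) persist, and they also persist for small $\beta>0$. As $G(0+)\leq0$ and $G(\infty)=\infty$, each value between $G(\omega_1)$ and $G(\epsilon)$ is taken at least three times. \qed

\medskip
Katriel also asked whether the profile $\phi$ must be monotone. It need not be. Let $\beta<0$, and suppose that the one-spike waves are monotone along a sequence $\omega\to0$. By Helly's theorem a subsequence converges on $(0,2\pi)$ to a nondecreasing $\phi_0$ with values in $[\pi,3\pi]$. We have $\omega\phi'\to0$ and $GR_\omega\to|\beta|K/\overline K$ in $L^1$, so (\ref{de}) gives $\tan^2(\phi_0/2)=|\beta|(1-K/\overline K)$ a.e. Hence $K$ is first nondecreasing and then nonincreasing on $(0,2\pi)$. This is false for every kernel in theorem \ref{stab}(II).

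\begin{question}
The kernel constructed for theorem \ref{count}(II)(ii) is not even. Is the one-spike wave always unique when $\beta\geq0$ and $K$ is even?
\end{question}

\section{Rotating waves on a ring: higher winding numbers}\label{winding}

In this section we prove theorem \ref{burst}. We take the velocity and the gaps between the spikes as unknowns. Lemma \ref{hill} gives one equation for each gap, and we solve these equations with Brouwer's theorem.

Put $\mu_*=|\beta|/(maK(0))$. The unknowns range over the compact convex set
$$\Omega=\Big\{(\delta_1,\dots,\delta_{m-1},\mu)\ \Big|\ \delta_j\geq\delta_0,\ \ \sum_{j=1}^{m-1}\delta_j\leq L,\ \ \frac{\mu_*}2\leq\mu\leq2\mu_*\Big\}.$$
We shall choose $L$ large, then $\delta_0<L/m$ small, and then $g$ large. All terms $o(1)$ refer to $g\to\infty$ and are uniform on $\Omega$. Define
$$\omega=\frac\mu g,\qquad h=\omega^{2/(p+2)},\qquad \xi_1=0,\quad\xi_{j+1}=\xi_j+\delta_j\ \ (j<m),\quad\xi_{m+1}=\frac{2\pi}h.$$
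Let $r$ be the periodic output produced by spikes at $z\in h\xi_j+2\pi\Integer$, and let $R=K*r$. Successive spikes are separated by times at least $\delta_0h/\omega$, which grow like a power of $g$. By (\ref{train}), the jumps of $r$ are therefore $a_j=a+o(h^p)$, and
$$gR(z)=\mu\sum_{j=1}^ma_j\int_0^\infty K(z-h\xi_j-\omega t)e^{-t}dt.$$
Define the $2\pi/h$-periodic potential $V_g(\xi)=h^{-p}\big(\mu maK(0)-gR(h\xi)\big)$. With $z=h\xi$,
$$-\omega^2\partial_z^2-\beta-gR=h^p(-\partial_\xi^2+V_g)+|\beta|(1-\mu/\mu_*).$$
Let $E_j$ be the lowest Dirichlet eigenvalue of $-\partial_\xi^2+V_g$ on $(\xi_j,\xi_{j+1})$. It is continuous on $\Omega$. By lemma \ref{hill}, a neuron which receives the input $R$ and fires at $z=0$ reproduces the prescribed spikes, so that we have a wave of winding number $m$, provided that
\begin{equation}\label{goal}
E_1=\dots=E_m,\qquad Z:=h^pE_m+|\beta|(1-\mu/\mu_*)=0.
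\end{equation}

Since $K$ is peaked, $K(0)-K(x)$ lies between two positive multiples of $\operatorname{dist}(x,2\pi\Integer)^p$. Also $\omega/h\to0$. By (\ref{peak}) and dominated convergence,
\begin{equation}\label{conv}
V_g(\xi)=V(\xi)+o(1),\qquad V(\xi)=\mu a\alpha\sum_{j=1}^m|\xi-\xi_j|^p,
\end{equation}
uniformly for bounded $\xi$. Moreover $V_g\geq-o(1)$ everywhere, and the term $j=1$ gives
\begin{equation}\label{far}
V_g(\xi)\geq C^{-1}|\xi|^p-C\qquad(|\xi|\leq\pi/h).
\end{equation}
For large $g$ it follows that
\begin{equation}\label{rough}
|E_m|\leq C_L,\qquad|E_j-\pi^2/\delta_j^2|\leq C_L\quad(j<m),
\end{equation}
with $C_L$ independent of $\delta_0$. For the upper bound on $E_m$ we use a test function supported in $(\xi_m,\xi_m+1)$.

The next lemma prevents the burst from spreading out.

\begin{lemma}\label{wide}
If $L$ is sufficiently large, then for any $\delta_0$ and all sufficiently large $g$, no point of $\Omega$ satisfies both $\sum\delta_j=L$ and $E_1=\dots=E_{m-1}\geq E_m$.
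\end{lemma}

\pf{} Suppose that such points exist along a sequence $g\to\infty$. Then $\xi_m=L$, and we put $V_*=\min(V(0),V(L))$. At distance $d$ outside $[0,L]$ we have $V\geq V_*+\mu a\alpha d^p$. On $(\xi_m,\xi_{m+1})$ we use Hardy's inequality $\int y'^2\geq\int y^2/(4d^2)$, where $d$ is the distance to the endpoints. With (\ref{conv}), (\ref{far}) and periodicity, it gives
$$E_m\geq\inf\Big(V_g+\frac1{4d^2}\Big)\geq V_*+c_0-o(1),\qquad c_0=\min\Big(\frac14,\frac{\mu_*a\alpha}2\Big).$$
Pass to a convergent subsequence in $\Omega$. In the limit, $-\partial_\xi^2+V$ has the same lowest eigenvalue $E\geq V_*+c_0$ on all the intervals $(\xi_j,\xi_{j+1})$, $j<m$.

We claim that, for some $\eta>0$ depending only on $m$ and $p$,
\begin{equation}\label{ends}
V\leq V(0)\ \text{ on }[0,\eta L],\qquad V\leq V(L)\ \text{ on }[L-\eta L,L].
\end{equation}
If $p>1$, then on $[0,\eta L]$
$$V'\leq\mu a\alpha pL^{p-1}\big((m-1)\eta^{p-1}-(1-\eta)^{p-1}\big),$$
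which is negative for small $\eta$. The other end is treated in the same way.

If $p=1$, then $V$ has slope $\mu a\alpha(2j-m)$ on $(\xi_j,\xi_{j+1})$. We show that $V(\xi_j)=V(\xi_{m+1-j})$ by induction from the middle. For odd $m$ the case $j=(m+1)/2$ is trivial. For even $m$ the case $j=m/2$ holds because the middle slope is zero. Suppose that the equality holds for some $j\geq2$. Then $V$ is the same linear function of the distance to the left of $\xi_j$ as of the distance to the right of $\xi_{m+1-j}$. The lowest eigenvalues on these two intervals are equal, and they strictly decrease with the length. So the lengths are equal, and the equality holds for $j-1$. Thus $V(0)=V(L)$, and (\ref{ends}) follows from the convexity of $V$.

By (\ref{ends}), one of the intervals $(\xi_j,\xi_{j+1})$, $j<m$, contains an interval of length $\eta L/m$ on which $V\leq V_*$. Hence $E\leq V_*+(\pi m/(\eta L))^2$. This is a contradiction once $(\pi m/(\eta L))^2<c_0$. \qed

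\pf{ of theorem \ref{burst}} Let $X=(E_1-E_m,\dots,E_{m-1}-E_m,Z)$, and let $\Pi$ be the nearest-point projection onto $\Omega$. By Brouwer's theorem $\Pi\circ(\mathrm{id}+X)$ has a fixed point. At this point $X$ lies in the outward normal cone of $\Omega$.

For large $g$, (\ref{rough}) gives $Z>0$ when $\mu=\mu_*/2$ and $Z<0$ when $\mu=2\mu_*$. At the fixed point we therefore have $Z=0$, and so $\mu=\mu_*+o(1)$. The other components satisfy
$$E_j-E_m=\nu-\nu_j,\qquad\nu,\nu_j\geq0,$$
where $\nu=0$ unless $\sum\delta_j=L$, and $\nu_j=0$ unless $\delta_j=\delta_0$.

If $\sum\delta_j=L$, then some $\delta_i\geq L/m>\delta_0$, and $\nu=E_i-E_m$. In all cases, then, $\nu$ is bounded independently of $\delta_0$, by (\ref{rough}). The same follows for $E_j\leq E_m+\nu$, and hence for $\pi^2/\delta_j^2$. If $\delta_0$ was chosen small, no $\delta_j$ equals $\delta_0$, so $E_1=\dots=E_{m-1}=E_m+\nu$. By lemma \ref{wide} we have $\sum\delta_j<L$. Thus $\nu=0$ and (\ref{goal}) holds. The firing points lie in $[0,hL]$, and $g\omega=\mu\to\mu_*$. \qed

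\section{Rotating waves on a ring: reduction of stability to a scalar equation}\label{reduction}

Fix a one-spike wave. From now on we use time as the variable of its profiles, so that $r(t),R(t),R^\sharp(t),y(t)$ denote the earlier functions evaluated at $z=\omega t$. Put
$$Q=\beta+gR,\qquad\kappa(\sigma)=\omega K(\omega\sigma),\qquad A=y'(0)^2,\qquad B=y'(T)^2.$$
Then $y''+Qy=0$ and $R(t)=\int_0^T\kappa(\sigma)r(t-\sigma)d\sigma$. Let $Y=y^2$ on $[0,T]$ and $Y=0$ elsewhere. Define
$$F(\sigma)=-b(1-e^{-T})Y(\sigma)+a\int_\sigma^\infty q^{\lfloor(t-\sigma)/T\rfloor}e^{\sigma-t}Y(t)\,dt,$$
$$\cL u(\tau)=Bu(\tau)-Au(\tau-T)+g\int_{-\infty}^T\kappa(\sigma)F(\sigma)u(\tau-T+\sigma)\,d\sigma.$$
The operator $\cL$ is convolution with a measure on $[0,\infty)$. Since $F(\sigma)=O(e^\sigma)$, its Laplace transform
\begin{equation}\label{evans}
\cE(\lambda)=B-Ae^{-\lambda T}+e^{-\lambda T}M(\lambda),\qquad
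M(\lambda)=g\int_{-\infty}^T\kappa(\sigma)F(\sigma)e^{\lambda\sigma}d\sigma,
\end{equation}
is analytic for $\re\lambda>-1$.

\begin{theorem}\label{principle}
(i) If $A<B$, and the only zero of $\cE$ with $\re\lambda\geq0$ is a simple zero at $0$, then the wave is exponentially stable.

\noindent (ii) If $\cE$ has a zero with $\re\lambda>0$, then the wave is unstable.

\noindent (iii) Such a zero exists if $A>B$, and also if $G'(\omega)<0$.
\end{theorem}

The proof rests on labelling all spikes of all neurons by one real number. For $\tau\in\Real$, the function $\theta(-\omega\tau,t)$ passes through $\pi$ at most once, and we call this event {\it spike $\tau$}, fired by {\it neuron $\tau$}. In the wave it occurs at time $\tau$. In a nearby solution we denote its time by $\tau+u(\tau)$. The labels $\tau+nT$ belong to successive spikes of the same neuron.

For $\sup|u|<T/4$, let $s^u$ be the field produced through (\ref{train}) by spikes at the times $\tau+u(\tau)$. For a constant $u_0$, the field $s^{u_0}$ is that of the wave delayed by $u_0$. If $|u_0|<T/4$, then
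\begin{equation}\label{rec}
\|s^u(\cdot,t)-s^{u_0}(\cdot,t)\|_{L^1}\leq Cd,\qquad d=\sup_{\tau\leq t+T}e^{(\tau-t)/2}|u(\tau)-u_0|.
\end{equation}
Indeed, outside a set of neurons of measure $O(d)$ the same spikes precede $t$ in both fields, and we can compare (\ref{train}) term by term. On the exceptional set both fields are bounded. We shall use (\ref{rec}) together with $\sup|K*s|\leq\overline K\|s\|_{L^1}$.

We need four lemmas, whose proofs follow that of the theorem.

\begin{lemma}\label{finite}
The initial-value problem for (\ref{de}), (\ref{syn}) has a unique global solution. For each $t_1$ there is $C$ with the following property. If the initial distance $\epsilon$ from the wave is sufficiently small, then the distance is at most $C\epsilon$ on $[0,t_1]$. Every spike occurring in $(0,t_1]$ has $|u(\tau)|\leq C\epsilon$, and these include all spikes with $C\epsilon<\tau<t_1-C\epsilon$.
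\end{lemma}

\begin{lemma}\label{renew}
Let $|u|\leq\delta$ on $(-\infty,\tau+T]$, with $\delta$ small. Let neuron $\tau$ be driven by $\beta+gK*s^u+\rho$, where $\rho$ is a measure in $t$ of total variation at most $\delta$. (An atom of $\rho$ is a jump of the voltage.) If this neuron fires consecutively at $\tau-T+u(\tau-T)$ and $\tau+u(\tau)$, then
$$\cL u(\tau)=-\int Y(t-\tau+T)\,\rho(dt)+O(\delta^2),$$
uniformly in $\tau$.
\end{lemma}

\begin{lemma}\label{zero}
$\cE(0)=0$ and $\cE'(0)=\omega G'(\omega)\int_0^TRY\,dt$.
\end{lemma}

\begin{lemma}\label{linear}
Among locally bounded functions vanishing for $\tau\leq0$, the equation $\cL v=f$ has a unique solution, given by convolution with a locally finite measure on $[0,\infty)$.

\noindent (i) If $\gamma>-1$, $Ae^{-\gamma T}<B$, and $\cE\neq0$ for $\re\lambda\geq\gamma$, then $|f|\leq e^{\gamma\tau}$ implies $|v|\leq Ce^{\gamma\tau}$.

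\noindent (ii) Under the hypotheses of theorem \ref{principle}(i) there is $\gamma\in(0,\frac12)$ such that $|f|\leq e^{-\tau}$ implies $|v-v_\infty|\leq Ce^{-\gamma\tau}$ for a constant $|v_\infty|\leq C$.
\end{lemma}

\pf{ of theorem \ref{principle}} (i) Fix a large $t_1$. Constants $C$ will be independent of $t_1$, while constants $C_1$ may depend on it. Let the initial distance $\epsilon$ be small. By lemma \ref{finite}, $u(\tau)$ is defined and bounded by $C_1\epsilon$ for $T/2<\tau\leq t_1+3T$. Set $u=0$ elsewhere.

At time $T$ we have $\|s-s^u\|_{L^1}\leq C\epsilon$. From then until time $t_1+2T$ the two fields have the same spikes, so $\|s-s^u\|_{L^1}\leq C\epsilon e^{-t}$. Lemma \ref{renew}, with $\rho=gK*(s-s^u)\,dt$, gives
$$|\cL u(\tau)|\leq C\epsilon e^{-\tau}+C_1\epsilon^2$$
for $3T\leq\tau\leq t_1+T$. The same bound holds for $\tau\leq3T$, where $|u|\leq C\epsilon$. Split $\cL u$ into two terms accordingly. Lemma \ref{linear} then yields a constant $|u_0|\leq C\epsilon$ with
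$$|u(\tau)-u_0|\leq C\epsilon e^{-\gamma\tau}+C_1\epsilon^2\qquad(\tau\leq t_1+T).$$
By (\ref{rec}), $\|s-s^{u_0}\|_{L^1}\leq C\epsilon e^{-\gamma t_1}+C_1\epsilon^2$ on $[t_1-3T,t_1]$. Follow each neuron from its spike with label in $[t_1-2T,t_1-T)$. Gronwall's inequality gives a bound of the same form for the difference of the phases at time $t_1$.

Choosing $t_1$ large and then $\epsilon$ small, we find that the distance at time $t_1$ from the wave delayed by $u_0$ is at most $\epsilon/2$. We iterate this step. The delays are dominated by a geometric series, and lemma \ref{finite} covers the intermediate times. This proves (i).

(iii) By the Riemann--Lebesgue lemma, $\cE(\lambda+i\omega n)\to B-Ae^{-\lambda T}$ locally uniformly as $n\to\infty$. If $A>B$, Hurwitz's theorem gives zeros of $\cE$ whose real parts tend to $T^{-1}\log(A/B)>0$. If $G'(\omega)<0$, then $\cE(\lambda)<0$ for small $\lambda>0$, by lemma \ref{zero}. Since $\cE(\lambda)\to B>0$ as $\re\lambda\to\infty$, there is a positive zero.

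(ii) We adapt a standard argument \cite[Theorem 5.1.5]{henry}. Let $\gamma_*\in(0,\infty)$ be the supremum of the real parts of the zeros. Choose a zero $\lambda_0$ and a number $\gamma$ with $\gamma_*/2<\gamma<\re\lambda_0$. The proof of (iii) shows that $Ae^{-2\gamma T}<B$, so lemma \ref{linear}(i) applies with exponent $2\gamma$.

Let the solution coincide with the wave for $t<0$. At $t=0$, raise the voltage of each neuron $\tau\in(0,T)$ by $\epsilon\zeta(\tau)$, where $\zeta\in C_c^\infty(0,T)$ and $|\zeta|\leq1$. Then $u(\tau)=0$ for $\tau\leq0$, and spikes with $\tau>0$ can only occur at positive times. Put $U(t)=\epsilon+\sup_{\tau\leq t}|u(\tau)|$, with $U=\infty$ if one of these spikes fails to occur. We claim that
\begin{equation}\label{step}
U(t+2T)\leq CU(t)\quad\text{whenever $U(t)$ is small},
\end{equation}
uniformly in $t$. For $t\leq2T$ this is lemma \ref{finite}. For larger $t$, consider times $t'\leq t-T$ up to which the phases stay within a fixed small distance of the wave. Only spikes with labels at most $t$ have occurred by then. So (\ref{rec}), and Gronwall's inequality applied from a recent spike of each neuron, bound the distance at time $t'$ by $CU(t)$. By continuity of the phases, this bound persists up to $t'=t-T$. Lemma \ref{finite}, applied from that time, proves (\ref{step}).

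As long as $U(\tau+T)$ is small, lemma \ref{renew} gives
\begin{equation}\label{forced}
\cL u(\tau)=\epsilon f(\tau)+O(U(\tau+T)^2),\qquad f(\tau)=-\zeta(\tau)Y(T-\tau).
\end{equation}
Choose $\zeta$ so that the Laplace transform $\hat f$ does not vanish at $\lambda_0$, and let $\cL v=f$. Then $e^{-\gamma\tau}v$ is unbounded, since otherwise $\cE\hat v=\hat f$ would hold at $\lambda_0$. Hence there are $t_n\to\infty$ with
$$N_n:=\sup_{\tau\leq t_n}e^{-\gamma\tau}|v(\tau)|\to\infty,\qquad e^{-\gamma t_n}|v(t_n)|\geq N_n/2.$$
Fix a small $\delta$, and set $\epsilon=\delta e^{-\gamma t_n}/N_n$ and $w(\tau)=\delta e^{\gamma(\tau-t_n)}$. For large $n$ we have $\epsilon\leq w$ and $\epsilon|v|\leq w$ on $[0,t_n]$.

Suppose that $|u|\leq2w$ up to some $t\in[0,t_n)$. By (\ref{step}) and (\ref{forced}), $|\cL(u-\epsilon v)|\leq Cw^2$ up to $\min(t+T,t_n)$. By lemma \ref{linear}(i), $|u-\epsilon v|\leq Cw^2$ there, with $C$ independent of $t$ and $n$. If $C\delta\leq\frac14$, this gives $|u|\leq2w$ again. By induction both bounds hold up to $t_n$. With $\ell=\gamma^{-1}\log16$ we obtain
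$$|u(t_n)|\geq\delta/4,\qquad|u(t_n-\ell)|\leq\delta/8.$$
If at time $t_n-\ell-T$ the solution is at a small distance $d$ from some translate of the wave, then lemma \ref{finite}, applied to that translate, gives $|u(t_n)-u(t_n-\ell)|\leq Cd$. So the distance from all translates is bounded below independently of $n$, although $\epsilon\to0$. \qed

\pf{ of lemma \ref{finite}} On a short interval $[0,t_0]$ consider inputs $I$ with $|I|\leq\|K\|(\sup|s(\cdot,0)|+a)$, in the norm $\int_0^{t_0}\sup_x|I|\,dt$. An input determines $\theta$, hence $s$, hence a new input $K*s$. For small $t_0$ each neuron fires at most once, so this set of inputs is invariant. A neuron that fires under one such input has $1+\cos\theta=O(t_0^2)$ and $\theta_t\geq1$ under all of them. Its firing time, truncated at $t_0$, is therefore Lipschitz in $I$ with constant $O(t_0^2)$, and so is its output in $L^1(0,t_0)$. The map is thus a contraction. A neuron fires at most $1+C\int_0^t(1+\sup|s|)$ times in $[0,t]$, so Gronwall's inequality makes the solution global.

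Let $D(t)$ be the supremum of the phase difference from the wave over all $x$ and all times in $[0,t]$. The profile $\phi$ crosses $\pi$ only once, and transversally. So, while $D$ is small, the assertions about spikes hold with $CD$ in place of $C\epsilon$. Outside a set of measure $CD(t)$, each neuron has then fired the same spikes in $(0,t]$ as in the wave, at times differing by at most $CD(t)$. Thus $\|s-s^0\|_{L^1}\leq C(\epsilon+D(t))$. Equation (\ref{de}) now gives $D(t)\leq\epsilon+C\int_0^t(\epsilon+D)$, and Gronwall's inequality completes the proof. \qed

\pf{ of lemma \ref{renew}} By translation we may take $\tau=T$. Put $t_0=u(0)$ and $t_1=T+u(T)$, and extend $y$ to $\Real$ as a solution of $y''+Qy=0$. The drive is $Q+P$, where $P=gK*(s^u-s^0)\,dt+\rho$ has total variation $O(\delta)$ on $[t_0,t_1]$, by (\ref{rec}). Let
$$\tilde y''+(Q+P)\tilde y=0,\qquad\tilde y(t_0)=0,\quad\tilde y'(t_0)=y'(0).$$
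Then $\tilde y(t_1)=0$, and $\tilde y-y$ and $\tilde y'-y'$ are $O(\delta)$. Integrating $(\tilde yy'-\tilde y'y)'=P\tilde yy$ over $[t_0,t_1]$ gives
\begin{equation}\label{green}
Au(0)-Bu(T)=\int Y\,dP+O(\delta^2).
\end{equation}
Neuron $\sigma$ acts on neuron $0$ with weight $\kappa(\sigma)$. If its spike times are $\sigma_n$, then by (\ref{train})
\begin{equation}\label{funct}
\int Ys\,dt=a\sum_n\sum_{j\geq0}q^je^{\sigma_{n-j}}\int_{\sigma_n}^{\sigma_{n+1}}Y(t)e^{-t}dt.
\end{equation}
Only a bounded number of indices $n$ contribute, the sum over $j$ converges geometrically, and $Y\in C^1$. So the linearization of (\ref{funct}) at $\sigma_n=\sigma+nT$ has error $O(\delta^2)$. The partial derivative with respect to $\sigma_n$ is $F(\sigma+nT)$: the limits of integration give the first term of $F$, and the exponentials give the second. Integrating against $\kappa$ over $(0,T)$, we get
$$\int Y\,K*(s^u-s^0)\,dt=\int_{-\infty}^T\kappa(\sigma)F(\sigma)u(\sigma)\,d\sigma+O(\delta^2).$$
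Together with (\ref{green}), this proves the lemma. \qed

\pf{ of lemma \ref{zero}} Delaying all spikes by $\epsilon$ turns the input into $R(t-\epsilon)$. Multiplying all spike times by $1+\epsilon$ turns it into $R_{\tilde\omega}(\tilde\omega t)$, with $\tilde\omega=\omega/(1+\epsilon)$. Differentiating (\ref{funct}) along these two families gives
$$\int\kappa F\,d\sigma=-\int R'Y\,dt,\qquad\int\sigma\kappa F\,d\sigma=-\int(R^\sharp+tR')Y\,dt.$$
Next, integrate the identity $(y'^2+Qy^2)'=gR'y^2$ against $1$ and against $t$ on $(0,T)$. Since $\int Qy^2=\int y'^2$, this gives
$$B-A=g\int R'Y,\qquad TB=2\int y'^2+g\int tR'Y.$$
Hence $\cE(0)=0$, and $\cE'(0)=TB+M'(0)=2\int y'^2-g\int R^\sharp Y$. By (\ref{der}), written in the variable $t$, this equals $\omega G'\int RY$. \qed

\pf{ of lemma \ref{linear}} We use the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{gls}: if $\psi\in L^1(0,\infty)$ and $1+\hat\psi\neq0$ for $\re\lambda\geq0$, then $v\mapsto v+\psi*v$ has an inverse of the same form.

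In case (i) we work with measures that are finite against the weight $e^{-\gamma\tau}$. The operator $v\mapsto Bv-Av(\cdot-T)$ is inverted by a geometric series. After factoring it out of $\cL$, the Paley--Wiener theorem applies. So $\cL$ has an inverse in this class of measures, which proves (i). Taking $\gamma$ large proves the first assertion of the lemma.

For (ii), note that $A<B$ and that $e^{-\lambda T}M(\lambda)\to0$ as $|\lambda|\to\infty$ in $\re\lambda\geq-\frac12$. For small $\gamma>0$ we therefore have $Ae^{\gamma T}<B$, and $0$ is the only zero of $\cE$ in $\re\lambda\geq-\gamma$. Put $\cL_1v=\cL v+\int_0^\tau\cL v$. Since $\cE(0)=0$, the added term is convolution with a function that is $O(e^{-\tau})$. The transform of $\cL_1$ is $(1+1/\lambda)\cE(\lambda)$, which has no zeros in $\re\lambda\geq-\gamma$. As in (i), the inverse of $\cL_1$ is a measure that is finite against $e^{\gamma\tau}$. Applying it to $\cL_1v=\int_0^\infty f+O(e^{-\tau})$, $\tau>0$, gives (ii). \qed

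\section{Rotating waves on a ring: stability of the slow and fast waves}\label{fastslow}

Part (I) of theorem \ref{stab} follows from lemma \ref{slope}(ii) and theorem \ref{principle}. Part (II) follows from theorem \ref{principle} and the next lemma. Its mechanism is that the input to a neuron is larger after its spike than at the same time before it.

\begin{lemma}\label{reflect}
If $K$ is even, nonincreasing on $(0,\pi)$ and not a.e.\ constant, and $g>0$, then $A>B$.
\end{lemma}

\pf{} For $0<t<T/2$ we have
$$R(t)-R(T-t)=\int_0^{T/2}\big(\kappa(t-\sigma)-\kappa(t+\sigma)\big)\big(r(\sigma)-r(T-\sigma)\big)d\sigma\geq0,$$
because $t-\sigma$ is closer to $T\Integer$ than $t+\sigma$ is, and $r$ decreases on $(0,T)$. This difference does not vanish identically, since
$$\int_0^TR\sin\omega t\,dt=\Big(\int_0^T\kappa\cos\omega t\,dt\Big)\Big(\int_0^Tr\sin\omega t\,dt\Big)>0.$$
The function $w(t)=y(t)-y(T-t)$ vanishes at $0$ and at $T/2$, and
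$$-w''-Qw=g\big(R(t)-R(T-t)\big)y(T-t).$$
Let $\psi''+Q\psi=0$, $\psi(T/2)=0$, $\psi'(T/2)=-1$. Since $y>0$ on $(0,T)$, Sturm's separation theorem gives $\psi>0$ on $[0,T/2)$. Multiplying the last equation by $\psi$ and integrating over $(0,T/2)$, we obtain $w'(0)\psi(0)>0$. Hence $y'(0)>|y'(T)|$. \qed

\pf{ of theorem \ref{stab}(III)} As $g\to\infty$, the period $T$ of the fast wave tends to $0$. We have $be^{-T}\|K\|\leq R\leq b\|K\|$, and $\min Q\leq\omega^2/4\leq\max Q$ by Sturm comparison. Hence $Q$ and $gb\|K\|$ both equal $\frac{\omega^2}4(1+O(T))$. With the normalization $y'(0)=\omega/2$, it follows that
\begin{equation}\label{fast}
Y(t)=\tfrac12(1-\cos\omega t)+O(T)\ \text{ on }[0,T],\qquad B=gb\|K\|(1+O(T)).
\end{equation}
Since $\cE(0)=0$, we can write
\begin{equation}\label{split}
e^{\lambda T}\cE(\lambda)=B(e^{\lambda T}-1)+M(\lambda)-M(0).
\end{equation}
For $0<\sigma<T$, summing the geometric series in the definition of $F$ gives
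\begin{multline}\label{sum}
\sum_{j\geq0}F(\sigma-jT)e^{-j\lambda T}=-b(1-e^{-T})Y(\sigma)\\
+\frac{a}{1-qe^{-(1+\lambda)T}}\Big[\int_\sigma^Te^{\sigma-t}Y\,dt+e^{-(1+\lambda)T}\int_0^\sigma e^{\sigma-t}Y\,dt\Big].
\end{multline}
The same computation shows that $\sum_j|F(\sigma-jT)|\leq CbT$, so $g\int\kappa|F|\leq CBT$. By (\ref{split}), a zero with $\re\lambda\geq0$ satisfies $|1-e^{-\lambda T}|\leq CT$. It therefore has the form
$$\lambda=i\omega n+\Lambda,\qquad n\in\Integer,\quad|\Lambda|\leq C,$$
with $C$ independent of $T$.

Let $\Lambda$ range over a bounded subset of $\re\Lambda\geq-\frac14$. As $T\to0$,
$$\frac{1-qe^{-T}}{1-qe^{-(1+\Lambda)T}}\to\chi(\Lambda):=\begin{cases}1,&q<1,\\(1+\Lambda)^{-1},&q=1.\end{cases}$$
So (\ref{sum}) equals $\frac12bT\big(\cos\omega\sigma-1+\chi(\Lambda)+o(1)\big)$. Define the real numbers
$$K_n=\frac1{\|K\|}\int_0^{2\pi}K(x)e^{inx}dx,\qquad d_n=\tfrac14(K_{n+1}+K_{n-1}-2K_1).$$
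Using (\ref{fast}), we obtain, uniformly in $n$ and $\Lambda$,
\begin{equation}\label{mlim}
\frac{M(i\omega n+\Lambda)}{BT}\to\tfrac14(K_{n+1}+K_{n-1})-\tfrac12(1-\chi(\Lambda))K_n,
\end{equation}
and hence
$$\frac{e^{\Lambda T}\cE(i\omega n+\Lambda)}{BT}\to\Phi_n(\Lambda):=\Lambda+d_n-\tfrac12(1-\chi(\Lambda))K_n.$$
If $q<1$, the only zero of $\Phi_n$ is $-d_n$. If $q=1$, its zeros in $\re\Lambda>-1$ are those of
$$\Lambda^2+(1+d_n-\tfrac12K_n)\Lambda+d_n.$$
Note that $|K_n|\leq1$, $d_{-n}=d_n$, and $\Delta(K)=2\|K\|\inf_{n\geq1}d_n$.

If $\Delta(K)<0$, some $d_n$ is negative, and $\Phi_n$ has a positive zero. By Hurwitz's theorem $\cE$ has a zero with $\re\lambda>0$ for small $T$, so the wave is unstable.

If $\Delta(K)>0$, the pairs $(d_n,K_n)$, $n\neq0$, lie in a compact subset of $(0,\infty)\times[-1,1]$. For such pairs there are no zeros with $\re\Lambda\geq0$. So $|\Phi_n|$ has a positive lower bound on $\{\re\Lambda\geq0,\ |\Lambda|\leq C\}$, uniformly in $n\neq0$. The only zero of $\Phi_0$ in $\re\Lambda\geq-\frac14$ is a simple zero at $0$. By Hurwitz's theorem, for small $T$ the zero $\lambda=0$ of $\cE$ is simple and is the only one with $\re\lambda\geq0$. Finally, by (\ref{mlim}),
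$$\frac{A-B}{BT}=\frac{M(0)}{BT}\to\frac{K_1}2=-\lim_{n\to\infty}d_n<0.$$
Theorem \ref{principle}(i) now applies. \qed

\section{Periodic travelling waves on the line}\label{online}

Solutions on the line with spatial period $2\pi/k$ are exactly the solutions on the ring with $K=J_k$. Under the assumptions of theorem \ref{line}, $J_k$ is continuous and positive (see \cite[section 7]{kat}), so the preceding results apply.

\pf{ of theorem \ref{line}} Part (I) is contained in theorem \ref{count}. For $J(x)=e^{-|x|}$, summation gives
$$J_k(z)=\frac{\cosh((\pi-|z|)/k)}{k\sinh(\pi/k)},\qquad|z|\leq\pi.$$
For $J(x)=e^{-x^2}$, Poisson summation and the Jacobi triple product give
$$J_k(z)=C_k\prod_{n\geq1}\big(1+2\varrho^{2n-1}\cos z+\varrho^{4n-2}\big),\qquad\varrho=e^{-k^2/4},\quad C_k>0.$$
Both functions are even and strictly decreasing on $(0,\pi)$. They are peaked, with $p=1$ and $p=2$ respectively. Part (II) thus follows from theorems \ref{burst} and \ref{stab}(II). \qed

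\medskip
Lemma \ref{reflect} requires monotonicity of $J_k$, and monotonicity of $J$ is not enough. Let $J$ be the indicator function of $(-1,1)$ and $k=3\pi/2$. Then $K_n=\sin(nk)/(nk)$ for $n\geq1$, so $K_1<0$, and $K_n\geq K_1/2$ for $n\neq\pm1$. It follows that $\Delta(J_k)>0$. Since $\Delta(J_k)$ depends continuously on $J\in L^1$, the same is true for some smooth, positive, even kernels that decrease with distance. For these kernels and large $g$, the fast wave of wave-number $3\pi/2$ is exponentially stable under perturbations of its own period.

\begin{question}
Can such waves be stable under non-periodic perturbations on the line? Our results also leave open the stability of the bursting waves, and the borderline case $\Delta(K)=0$, which includes uniform coupling.
\end{question}

\begin{thebibliography}{99}

\bibitem{adw} D. Avitabile, J.L. Davis \& K.C.A. Wedgwood, Bump attractors and waves in networks of leaky integrate-and-fire neurons, arXiv:2009.07960.

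\bibitem{bres} P.C. Bressloff, Traveling waves and pulses in a one-dimensional network of excitable integrate-and-fire neurons, J. Math. Biol. 40 (2000), 169--198.

\bibitem{dktg} M. Dipoppa, M. Krupa, A. Torcini \& B.S. Gutkin, Splay states in finite pulse-coupled networks of excitable neurons, SIAM J. Appl. Dyn. Syst. 11 (2012), 864--894.

\bibitem{erm} B. Ermentrout, Type I membranes, phase resetting curves, and synchrony, Neural Comput. 8 (1996), 979--1001.

\bibitem{ek} G.B. Ermentrout \& N. Kopell, Parabolic bursting in an excitable system coupled with a slow oscillation, SIAM J. Appl. Math. 46 (1986), 233--253.

\bibitem{ghc} W. Gerstner, J.L. van Hemmen \& J.D. Cowan, What matters in neuronal locking?, Neural Comput. 8 (1996), 1653--1676.

\bibitem{ghm} T. Girnyk, M. Hasler \& Y. Maistrenko, Multistability of twisted states in non-locally coupled Kuramoto-type models, Chaos 22 (2012), 013114.

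\bibitem{gls} G. Gripenberg, S.-O. Londen \& O. Staffans, Volterra Integral and Functional Equations, Cambridge University Press, 1990.

\bibitem{henry} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{kat0} G. Katriel, Rotating waves in the Theta model for a ring of synaptically connected neurons, arXiv:nlin/0405029.

\bibitem{kat} G. Katriel, Periodic travelling waves in the Theta model for synaptically connected neurons, arXiv:nlin/0409052.

\bibitem{lo} C.R. Laing \& O.E. Omel'chenko, Periodic solutions in next generation neural field models, arXiv:2306.10398.

\bibitem{ocre} R. Osan, R. Curtu, J. Rubin \& B. Ermentrout, Multiple-spike waves in a one-dimensional integrate-and-fire neural network, J. Math. Biol. 48 (2004), 243--274.

\bibitem{ore} R. Osan, J. Rubin \& B. Ermentrout, Regular traveling waves in a one-dimensional network of theta neurons, SIAM J. Appl. Math. 62 (2002), 1197--1221.

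\bibitem{rubin} J.E. Rubin, A nonlocal eigenvalue problem for the stability of a traveling wave in a neuronal medium, Discrete Contin. Dyn. Syst. 10 (2004), 925--940.

\bibitem{wsg} D.A. Wiley, S.H. Strogatz \& M. Girvan, The size of the sync basin, Chaos 16 (2006), 015103.

\end{thebibliography}

\end{document}
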